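\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
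\newcommand{\tX}{\tilde X}\newcommand{\tG}{\tilde G}\newcommand{\tp}{\tilde p}
\newcommand{\tU}{\tilde U}
\newcommand{\fn}{\mathfrak n}\newcommand{\fm}{\mathfrak m}\newcommand{\fr}{\mathfrak r}
\newcommand{\sB}{\mathsf B}\newcommand{\sL}{\mathsf L}\newcommand{\sg}{\mathsf g}
\newcommand{\sfh}{\mathsf h}\newcommand{\sfp}{\mathsf p}\newcommand{\sw}{\mathsf w}
\newcommand{\bm}{\mathbf m}

\begin{document}

\title{Diffusion Limit of the Boltzmann Equation with a Profile of Arbitrary Strength: Global Justification and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Wang, Wang and Yang justified the diffusion limit of the Boltzmann equation with slab symmetry toward a weak self-similar diffusion wave, for specially prepared data. We justify this limit, globally in time, for temperature profiles of arbitrary size, which need not be monotone or self-similar, and for data which may be ill-prepared. For well-prepared data the error is $O(\ve^2)$ in the density and temperature and $O(\ve)$ in the scaled velocity, where $\ve$ is the Knudsen number. For the data of Huang, Wang, Wang and Yang, their bound $\ve^{5/4}(1+t)^{-5/8+}$ is improved to $\ve^2(1+t)^{-1/2}(1+\ve^2t)^{-1/4}$, with a matching lower bound unless one explicit integral vanishes.

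\medskip
Keywords: Boltzmann equation, diffusive scaling, ghost effect, large amplitude, optimal rate

\medskip
AMS: 35Q20, 35B40, 76P05
\end{abstract}

\tableofcontents

\section{Introduction}

In the diffusive scaling, a rarefied gas with slab symmetry is described by
\begin{equation}\label{B}
\ve\partial_tf+\xi_1f_x=\frac1\ve Q(f,f),\qquad (t,x,\xi)\in\R_+\times\R\times\R^3,
\end{equation}
where $\ve$ is the Knudsen number and
\[
Q(f,g)=\frac12\int_{\R^3}\int_{\mathbb S^2_+}\big(f'g'_*+f'_*g'-fg_*-f_*g\big)B\,d\Omega\,d\xi_*=Q^+(f,g)-Q^-(f,g).
\]
Primes and stars indicate evaluation at $\xi'=\xi-[(\xi-\xi_*)\cdot\Omega]\Omega$, at $\xi_*'=\xi+\xi_*-\xi'$ and at $\xi_*$. With $\vartheta\in[0,\pi/2]$ the angle between $\xi-\xi_*$ and $\Omega$, we assume
\[
B=|\xi-\xi_*|^\gamma b(\vartheta),\qquad 0\le\gamma\le1,\qquad b>0\ \text{a.e.},\qquad \int_0^{\pi/2}b(\vartheta)\sin\vartheta\,d\vartheta<\infty .
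\]
This covers hard spheres, cutoff hard potentials and cutoff Maxwell molecules. Following \cite{LYY,BLUY} we write
\begin{equation}\label{dec}
f=M_{[\rho,\ve u^\ve,\theta]}+\ve G^\ve,\qquad
M_{[\rho,u,\theta]}=\frac{\rho}{(2\pi R\theta)^{3/2}}\exp\Big(-\frac{|\xi-u|^2}{2R\theta}\Big),\qquad R=\frac23,
\end{equation}
where the Maxwellian has the same mass, momentum and energy as $f$.

If $f$ is within $O(\ve)$ of a global Maxwellian, the limit of \eqref{B} is the incompressible Navier--Stokes--Fourier system; see \cite{BGL,DEL,GS,Guo}. If the temperature varies by an amount of order one, the formal limit is instead the ghost effect system \cite{Sone,BLUY}. In that system the bulk velocity vanishes, but the scaled velocity still enters the equation for the temperature. Its steady version in a bounded domain was justified by Esposito, Guo, Marra and Wu \cite{EGMW} for a small temperature variation.

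The unsteady problem was treated by Huang, Wang, Wang and Yang \cite{HWWY}, whose paper is the starting point of this one. They take the self-similar diffusion wave joining two temperatures $\theta_\pm$ with $|\theta_+-\theta_-|$ small, and they start the solution exactly on an approximate profile. They prove that the fluid variables stay within $C\ve^{5/4}(1+t)^{-5/8+}$ of that profile. In particular $u_1^\ve$ converges at the rate $\ve^{1/4}$.

The diffusion wave is a rescaled viscous contact wave, whose stability was studied in \cite{HMX,HY,HXY,HLM}. For the Navier--Stokes equations and weak waves, Liu, Wang and Xu \cite{LWX} obtained the decay rate $(1+t)^{-1/2}$, and the rate $(1+t)^{-3/4}\ln^{1/2}(2+t)$ for zero excess mass. Li and Liu \cite{LL} allow large perturbations of a weak wave. For the Landau equation see \cite{DHLX}. In the related low Mach number limit of the Navier--Stokes equations \cite{HWW,JLM}, a large $|\theta_+-\theta_-|$ is allowed only locally in time.

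This leaves two questions: whether the limit holds for all time without any smallness of the temperature variation, and what the true error is. Theorem \ref{T1} answers the first, for general profiles and general data. Theorems \ref{T2} and \ref{T3} answer the second.

Three ingredients are needed. First, the energy method of \cite{HWWY} uses a global Maxwellian whose temperature $\theta_*$ satisfies $\theta/2<\theta_*<\theta$ everywhere, and for a strong wave there is none. The usual remedies split the solution or the collision operator \cite{Caf,GMM}. We show instead that the linearized operator is coercive for a polynomial weight approximating $1/M$ (Lemma \ref{Lw}). Second, the energy inequality contains a local term with coefficient of order $(1+t)^{-1}$, which is no longer small. For weak waves it is handled by the heat kernel inequality of \cite{HLM}. We use a functional based on Hardy's inequality (Lemma \ref{LH}), together with a variant of the weighted acoustic estimate of \cite{HY,HXY,HWWY} that needs no monotonicity. Third, the profile emits sound at all times. We include this radiation in the ansatz, and this gives the sharp rate without a logarithm.

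Section 2 constructs the profile and states the results. Section 3 contains the energy estimates, and Section 4 completes the proofs.

\medskip
\noindent\textbf{Notations:} The positive constants $c,C$ do not depend on $\ve$, on time or on the perturbation, and $A\simeq A'$ means $cA\le A'\le CA$. We put $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$. A number $\beta\ge0$ is fixed, and $L^2_l$ is the space of functions of $\xi$ with norm $|g|_l=\|\jb\xi^le^{\beta|\xi|^2}g\|_{L^2_\xi}$. A function is \emph{microscopic} if it is orthogonal to $1,\xi,|\xi|^2$.

\section{Construction of Profile and the Main Result}

As in \cite{HWWY}, $x$ denotes from now on the Lagrangian mass coordinate, and $v=1/\rho$. We also use
\[
y=\frac x\ve,\qquad \tau=\frac{1+t}{\ve^2}\ge\tau_0=\ve^{-2},\qquad \eta=\frac y{\sqrt\tau}=\frac x{\sqrt{1+t}},
\]
and we keep the same letter for a function in both sets of variables. Put $u=\ve u^\ve$ and $G=\ve G^\ve$, so that \eqref{dec} reads $f=M+G$. Equation \eqref{B} becomes
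\begin{equation}\label{BL}
\cT f=Q(f,f),\qquad \cT=\partial_\tau+\frac{\xi_1-u_1}v\partial_y .
\end{equation}
Let $p=R\theta/v$, $e=\theta+|u|^2/2$, $\sigma[g]=\int\xi_1\xi g\,d\xi$ and $q[g]=\frac12\int\xi_1|\xi|^2g\,d\xi$. The conserved quantities $U=(v,u,e)$ satisfy
\begin{equation}\label{cons}
v_\tau=u_{1y},\qquad u_\tau+(p\,\mathbf e_1+\sigma[G])_y=0,\qquad e_\tau+(pu_1+q[G])_y=0 .
\end{equation}

We mostly describe the state by $X=(p,u,s)$, where $s=\ln\theta+R\ln v$. Let $M_X$ be the derivative of $M$ with respect to $X$. Let $P_1$ be the projection onto the microscopic functions along the range of $M_X$, and let $L_M=2Q(M,\cdot)$. For $Y=(Y^p,Y^{u_1},Y^{u_2},Y^{u_3},Y^s)$ and microscopic $g$, define
\begin{gather*}
\cA Y=\Big(\frac{5p}{3v}Y^{u_1},Y^p,0,0,0\Big),\qquad
\cC g=\Big(\frac Rv(q-u\cdot\sigma),\ \sigma,\ \frac1\theta(q-u\cdot\sigma)\Big)[g],\\
\cK Y=v^{-1}P_1(\xi_1M_XY),\qquad \cB=L_M^{-1}\cK .
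\end{gather*}
The inverse $L_M^{-1}$ is discussed after Lemma \ref{Lw}. Taking moments gives
\begin{equation}\label{proj}
\frac{\xi_1-u_1}vM_XY=M_X\cA Y+\cK Y,\qquad \frac1v(I-P_1)(\xi_1g)=M_X\cC g .
\end{equation}
Hence \eqref{BL} is equivalent to
\begin{equation}\label{XG}
X_\tau+\cA X_y+\cC G_y=0,\qquad \cT G-M_X\cC G_y=L_M(G-\cB X_y)+Q(G,G).
\end{equation}
The term $\cB X_y$ carries the Navier--Stokes fluxes \cite{LYY}:
\begin{equation}\label{NS}
\sigma[\cB X_y]=-\frac{\mu(\theta)}v\Big(\frac43u_{1y},u_{2y},u_{3y}\Big),\qquad (q-u\cdot\sigma)[\cB X_y]=-\frac{\kappa(\theta)}v\theta_y .
\end{equation}
By homogeneity, $\mu$ and $\kappa$ are positive multiples of $\theta^{1-\gamma/2}$. No condition on their ratio is needed below.

\subsection{Construction of profile}

Put $a(\theta)=3\kappa(\theta)/(5\theta)$ and $d(\theta)=\mu(\theta)/\theta$. With the constant pressure normalized to $R$, the limit system is
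\begin{equation}\label{lim}
v^0=\theta^0,\qquad \theta^0_t=(a\theta^0_x)_x,\qquad u_1^0=a\theta^0_x,\qquad u^0_{it}=(d\,u^0_{ix})_x\quad(i=2,3).
\end{equation}
Here and below, $a$ and $d$ without an argument are evaluated at $\theta^0$. Our only assumption on the limit solution is that
\begin{equation}\label{ass}
\inf\theta^0(0,\cdot)>0,\qquad \theta^0_x(0,\cdot),\ u_2^0(0,\cdot),\ u_3^0(0,\cdot)\ \text{are Schwartz functions}.
\end{equation}
We fix $0\le\beta<(2R\sup\theta^0(0,\cdot))^{-1}$ and put $\theta_\pm=\theta^0(0,\pm\infty)$.

For any $\theta_\pm>0$ there is a monotone solution $\hat\theta(\eta)$ of $(a(\hat\theta)\hat\theta')'+\frac\eta2\hat\theta'=0$ with limits $\theta_\pm$ \cite{AP,DP}. Since $a(\hat\theta)\hat\theta'$ is a multiple of $\exp(-\int_0^\eta\frac{z\,dz}{2a(\hat\theta)})$, all derivatives of $\hat\theta$ have Gaussian decay. The \emph{self-similar} solutions of \eqref{lim} are
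\begin{equation}\label{ss}
\theta^0=\hat\theta(\eta),\qquad u_i^0=\delta_i(1+t)^{-1/2}\hat u(\eta)\quad(i=2,3),
\end{equation}
where $\delta_i\in\R$ and $\hat u$ is the multiple of $\exp(-\int_0^\eta\frac{z\,dz}{2d(\hat\theta)})$ with integral one.

We write $\cO_m$ for any function $r$ such that, uniformly in $\ve$,
\[
|\partial_\tau^i\partial_y^jr|\le C_{ijl}\,\tau^{-i-(m+j)/2}\jb\eta^{-l}\qquad\text{for all } i,j,l .
\]
If $r$ depends on $\xi$, this is required in every norm $|\cdot|_{l'}$.

\begin{lemma}\label{Llim}
Under \eqref{ass}, system \eqref{lim} has a global smooth solution, and $\theta^0$ stays between its initial bounds. Moreover $\theta^0_y$ and $\ve u^0$ are $\cO_1$, $|\theta^0-\theta_\pm|\le C_l\jb\eta^{-l}$ for $\pm\eta\ge0$ and all $l$, and
\begin{equation}\label{conv}
\|\theta^0-\hat\theta\|_{C^2_\eta}\le C(1+t)^{-1/8}.
\end{equation}
\end{lemma}

\begin{proof}
Existence and the maximum principle are classical \cite{LSU}. If $\mathsf a$ lies between two positive constants, the fundamental solution of $\partial_t-\partial_x\mathsf a\partial_x$ is at most $Ct^{-1/2}e^{-c(x-x')^2/t}$ \cite{Ar}. This gives the bound for $\theta^0-\theta_\pm$, and $|u_i^0|\le C_l(1+t)^{-1/2}\jb\eta^{-l}$ for $i=2,3$. The H\"older and Schauder estimates \cite{LSU} on parabolic cylinders of size comparable to $\sqrt{1+t}$ give the bounds for the derivatives. By $L^1$ contraction, $\|\theta^0-\hat\theta\|_{L^1_\eta}\le C(1+t)^{-1/2}$. Interpolation with the $C^3_\eta$ bound gives \eqref{conv}.
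\end{proof}

With $P_1$ taken at $M^0=M_{[1/\theta^0,0,\theta^0]}$, let
\begin{gather*}
G^{(1)}=\frac1{\theta^0}L_{M^0}^{-1}P_1(\xi_1M^0_x),\qquad
G^{(2)}=L_{M^0}^{-1}\Big(\frac1{\theta^0}P_1(\xi_1G^{(1)}_x)-Q(G^{(1)},G^{(1)})\Big),\\
P^*=\Big(\frac43d-a\Big)u^0_{1x}-\int\xi_1^2G^{(2)}d\xi .
\end{gather*}
The last integral is the thermal stress. The profile is $\bar f=\bar M+\bar G$, where
\begin{equation}\label{prof}
\begin{gathered}
\bar v=\theta^0,\qquad\bar u=\ve u^0,\qquad\bar p=R+\ve^2P^*,\qquad \bar G=G_1+G_2,\\
G_1=\cB(\bar X)\bar X_y,\qquad G_2=L_{\bar M}^{-1}\Big(\bar P_1\Big(\frac{\xi_1-\bar u_1}{\bar v}G_{1y}\Big)-Q(G_1,G_1)\Big).
\end{gathered}
\end{equation}
Thus $G_j=\cO_j$, while $\bar p-R$ and $\bar\theta-\theta^0$ are $\cO_2$.

\begin{lemma}\label{Lprof}
The profile satisfies \eqref{cons} and the first equation of \eqref{XG} up to errors $\cO_4$. It satisfies the second equation of \eqref{XG} up to an error $\cO_3$.
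\end{lemma}

\begin{proof}
The error in the microscopic equation is
\[
\bar G_\tau+\bar P_1\Big(\frac{\xi_1-\bar u_1}{\bar v}G_{2y}\Big)-Q(2G_1+G_2,G_2)=\cO_3 .
\]
The function $G^{(1)}$ is odd in $\xi_1$ and even in $\xi_2,\xi_3$, so $G^{(2)}$ is even in each $\xi_i$. Since $G_2=\ve^2G^{(2)}+\cO_3$, the fluxes $\sigma_2,\sigma_3,q$ of $G_2$ are $\cO_3$. The fluxes of $G_1$ are given by \eqref{NS}. The mass equation holds exactly. The momentum equations hold up to $\cO_4$ by \eqref{lim}, the identity $u^0_{1t}=(au^0_{1x})_x$ and the choice of $P^*$. Up to $\cO_4$, the left side of the energy equation is $\frac53(\theta^0_\tau-(a\theta^0_y)_y)=0$.
\end{proof}

\subsection{Main result}

We solve \eqref{BL} with $f|_{t=0}=f_0$, and we put $N_0=\|f_0-\bar f|_{t=0}\|_{H^2_x(L^2_k)}$.

\begin{theorem}\label{T1}
Assume \eqref{ass}. There is $k_0$ such that for each $k\ge k_0$ there are $\ve_0,c_0,C>0$ with the following property. If $\ve\le\ve_0$ and $N_0\le c_0\ve^{1/2}$, then \eqref{BL} has a unique global solution with $v\simeq1$ and
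\[
f-\bar f\in C([0,\infty);H^2_x(L^2_k))\cap L^2_{\rm loc}([0,\infty);H^2_x(L^2_{k+\gamma/2})).
\]
It is nonnegative if $f_0$ is. For all $t\ge0$,
\begin{equation}\label{r1}
\|f-\bar f\|_{L^2_x(L^2_k)}\le C(N_0+\ve^2),\qquad
\|f-\bar f\|_{L^\infty_x(L^2_k)}\le C\Big(N_0+\ve^2+\frac{N_0^2}\ve\Big),
\end{equation}
and the second norm tends to zero as $t\to\infty$. If also $N_0\le A\ve$, then
\begin{equation}\label{r2}
\int_0^T\!\!\int_\R\frac{\sqrt{1+t}}{1+t+x^2}\,|u_1^\ve-u_1^0|^2\,dx\,dt\le C_A(1+T)\,\ve\qquad\text{for all }T>0 .
\end{equation}
\end{theorem}

For example, a gas at rest with $f_0=M^0|_{t=0}$ has $N_0=O(\ve)$. By \eqref{r2}, the temperature gradient then creates the flow $a\theta^0_x$, although the data do not contain it.

For the decay rates, put $U^0=(\theta^0,\ve u^0,\theta^0)$ and
\[
N_1=N_0+\|\jb x(U-\bar U)|_{t=0}\|_{L^2_x},\qquad \fm=\int_\R(U-U^0)|_{t=0}\,dx .
\]
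The vector $\fm$ is the excess of volume, momentum and energy. It satisfies $|\fm|\le C(N_1+\ve^2)$.

\begin{theorem}\label{T2}
There is $\iota\in[0,\frac14)$, depending only on $B$ and $\theta_\pm$, such that the following holds after decreasing $\ve_0$ and $c_0$. If $N_1\le c_0\ve$, then, with all norms taken with values in $L^2_k$,
\begin{equation}\label{r3}
\|f-\bar f\|_{L^\infty_x}+\frac{\|f-\bar f\|_{L^2_x}}{(1+t)^{1/4}}
+(1+t)^{1/4}\big(\|(f-\bar f)_x\|_{L^2_x}+\ve\|(f-\bar f)_{xx}\|_{L^2_x}\big)\le C\Lambda(t),
\end{equation}
where
\[
\Lambda(t)=\frac{|\fm|}{(1+t)^{1/2}}+\frac{N_1+\ve^2}{(1+t)^{3/4-\iota}}+\Lambda_*(t),\qquad
\Lambda_*(t)=\frac{\ve^2}{(1+t)^{1/2}(1+\ve^2t)^{1/4}} .
\]
One can take $\iota=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $u_2^0=u_3^0=0$ and $f_0$ is invariant under $(\xi_2,\xi_3)\mapsto(-\xi_2,-\xi_3)$;
\item[(b)] $\gamma=0$;
\item[(c)] $|\theta_+-\theta_-|\le\delta_0$, where $\delta_0>0$ depends only on $B$ and $\theta_-$.
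\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T2} the following lower bounds hold.
\begin{itemize}
\item[(i)] $\liminf_{t\to\infty}t^{1/2}\|U-\bar U\|_{L^\infty_x}\ge c|\fm|$.
\item[(ii)] Let the limit solution be \eqref{ss}. Suppose that $\iota=0$, $\fm=0$, $N_1\le A\ve^2$ and
\[
e_*:=\int_\R\Big(\frac32\theta^0P^*+\frac12|u^0|^2\Big)(0,x)\,dx\ne0 .
\]
Then there are $t_0,\ve_1>0$, depending on $A$, such that for $t\ge t_0$ and $\ve\le\ve_1$,
\[
\|v-v^0\|_{L^\infty_x}\simeq\ve\|u_1^\ve-u_1^0\|_{L^\infty_x}\simeq\Lambda_*(t).
\]
\end{itemize}
\end{theorem}

Since $P^*$ does not depend on $\delta_2,\delta_3$, for given $B$ and $\theta_\pm$ the number $e_*$ vanishes for at most one value of $\delta_2^2+\delta_3^2$.

\begin{corollary}\label{Cor}
Assume \eqref{ass} and $N_1\le A\ve^2$. For small $\ve$ and all $x\in\R$, $t\ge0$,
\[
|v-v^0|+|\theta-\theta^0|\le\frac{C_A\ve^2}{\sqrt{1+t}},\qquad
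|u^\ve-u^0|+|u_1^\ve-a(\theta)\theta_x|\le\frac{C_A\ve}{\sqrt{1+t}} .
\]
\end{corollary}

\begin{remark}
These results apply to the data of \cite{HWWY}. The source terms $\hat N_i$ of that paper vanish by the parity used in Lemma \ref{Lprof}, so its corrector $\theta^{nf}$ is a multiple of $\hat\theta_x$. The conserved quantities of its profile are therefore $U^0$ for a solution \eqref{ss} translated by $O(\ve)$, up to terms $\cO_2$ with zero integral. After this translation, $N_1=O(\ve^2)$, $\fm=0$ and case (c) applies. Hence
\[
\Lambda\simeq\Lambda_*\le C\min\{\ve^2(1+t)^{-1/2},\ \ve^{3/2}(1+t)^{-3/4}\}.
\]
The squared $L^2_x$ norms of the perturbation and of its first two derivatives are then at most $C\ve^3(1+t)^{-1}$, $C\ve^3(1+t)^{-2}$ and $C\ve(1+t)^{-2}$. In \cite{HWWY} the rates are $\ve^3(1+t)^{-1+}$, $\ve^2(1+t)^{-3/2+}$ and $(1+t)^{-3/2+}$. Our range of $\beta$ covers the Gaussian weight used there. We do not track how the constants depend on $|\theta_+-\theta_-|$.
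\end{remark}

\begin{remark}
We do not know whether $\iota=0$ is admissible outside cases (a)--(c); the loss comes only from the transversal velocities. No decay rate is claimed when $N_1>c_0\ve$, and soft potentials are not treated.
\end{remark}

\section{Stability Analysis}

Section 3.1 gives the perturbation equations and the lemmas on the collision operator. Sections 3.2, 3.3 and 3.4 estimate the perturbation, its derivatives and its anti-derivative, in this order.

\subsection{Reformulated system}

A tilde denotes the difference between a quantity and its value on the profile. Thus $\tX=X-\bar X$, $\tilde\sigma=\sigma[\tG]$ and $\tilde q=q[\tG]$. We write $\psi=\tilde u$ and $\zeta=\tilde\theta$. A prime on a functional means $d/d\tau$, and $\|\cdot\|$ is the $L^2_y$ norm. For functions of $(y,\xi)$, $\|g\|$ and $\|g\|_\pm$ are the $L^2_y$ norms of $|g|_k$ and $|g|_{k\pm\gamma/2}$. Set $\omega=\jb\eta^{-4}$ and
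\begin{gather*}
\cE_0=\|(\tX,\tG)\|_{H^2}^2,\qquad \cE_1=\|(\tX,\tG)_y\|_{H^1}^2,\qquad \varpi=\tau^{-1}+(\cE_0\cE_1)^{1/2},\\
\cL=\int\frac{|\tX|^2}{\tau+y^2}dy,\qquad \cL_a=\int\frac{\tp^2+\psi_1^2}{\tau+y^2}dy,\\
\cD_1=\|\tX_{yy}\|^2+\|\tG_y\|_+^2+\|\tG_{yy}\|_+^2,\qquad \cD_0=\cD_1+\|\tX_y\|^2+\|\tG\|_+^2+\cL .
\end{gather*}

Throughout this section $f$ is a solution on $[\tau_0,\tau_1]$ in the class of Theorem \ref{T1}, and
\begin{equation}\label{apr}
\cE_0\le\lambda_0^2
\end{equation}
with $\lambda_0$ and $\ve$ small. Then $X$ and $\bar X$ stay in a fixed compact set $\mathsf K$ of states on which $2R\beta\theta<1$. The chain rule gives
\begin{equation}\label{equiv}
\|\tilde f\|_{H^2}^2\simeq\cE_0,\qquad \|\tilde f_y\|_{H^1}^2+\tau^{-1}\cE_0\simeq\cE_1+\tau^{-1}\cE_0 .
\end{equation}
The Sobolev inequality and \eqref{XG} give
\begin{equation}\label{sob}
|\tX|+|\tX_y|+|\tG|_k+|\tG_y|_k+|u|+|p-R|+|X_y|+|X_\tau|\le C\varpi^{1/2}.
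\end{equation}

\begin{theorem}[A priori estimate]\label{Tap}
If $k$ is large and $\lambda_0,\ve$ are small, there are functionals $E_0\simeq\cE_0$ and $E_1\simeq\cE_1$ such that
\begin{align}
E_0'+c\cD_0&\le C\big(\tau^{-9/8}\cE_0+\tau^{-7/4}\cE_0^{1/2}+\tau^{-5/2}\big),\label{A0}\\
E_1'+c\cD_1&\le C\big(\varpi\cD_0+\tau^{-7/2}\big).\label{A1}
\end{align}
\end{theorem}

Let $\cO_m[\tX]$ denote a finite sum of terms that are bilinear in a function $\cO_m$ and in $\tX$, with coefficients smooth in $(X,\bar X)$. Such a term is bounded by $C\tau^{-m/2}\omega|\tX|$, in every $L^2_l$ if it depends on $\xi$. By Lemma \ref{Lprof}, and because $\bar u_{1y}$ and $\bar G_y$ are $\cO_2$, subtraction in \eqref{XG} gives
\begin{align}
\tX_\tau+\cA\tX_y+\cC\tG_y&=r,\qquad r=\cO_2[\tX]+\cO_4,\label{eX}\\
\cT\tG-M_X\cC\tG_y&=L_M\Theta+Q(\tG+2\bar G,\tG)+\cO_2[\tX]+\cO_3 .\label{eG}
\end{align}
The velocity components of $r$ are $\cO_4$, and
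\begin{equation}\label{Th}
\Theta=\tG-(\cB X_y-G_1)=\tG-\cB\tX_y+\cO_1[\tX].
\end{equation}

We denote by $\fn$ any function with $\|\fn\|^2\le C\cN$, where
\[
\cN=\cD_1+\|\Theta\|_+^2+\varpi\cD_0+\tau^{-5/2}.
\]
In particular, every function bounded by $C\varpi^{1/2}(|\tX_y|+\tau^{-1/2}\omega|\tX|+|\tG|_k)$ is of type $\fn$. Since $\frac{\kappa(\theta)}v\theta_y=\frac{5p}{3R}\,a(\theta)\theta_y$, formulas \eqref{NS}, \eqref{sob} and \eqref{Th} yield
\begin{equation}\label{flux}
\tilde\sigma=-d\Big(\frac43\psi_{1y},\psi_{2y},\psi_{3y}\Big)+\fn,\qquad \tilde q=-\frac53(a\zeta)_y+\cO_1\tp+\fn .
\end{equation}

The next three lemmas concern only the collision operator.

\begin{lemma}\label{LJ}
For real $n\ge3$ let
\[
\Phi_n=\Big(1+\frac{|\xi_*|^2}{n+|\xi|^2}\Big)^{-n},\qquad J_n(\xi)=\iint B\,\big(\jb{\xi'}^{-6}+\jb{\xi'_*}^{-6}\big)\Phi_n\,d\Omega\,d\xi_* .
\]
Then $\jb\xi^{-\gamma}J_n(\xi)$ is bounded, and it tends to $0$ as $\min(n,|\xi|)\to\infty$.
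\end{lemma}

\begin{proof}
Fix $\vartheta\in(0,\pi/2)$. Let $\xi^\sharp$ be $\xi'$ or $\xi'_*$, and put $z=\xi_*-\xi$, $z^\sharp=\xi^\sharp-\xi$. The angle between $z$ and $z^\sharp$ is $\alpha=\vartheta$ or $\alpha=\pi/2-\vartheta$, and $|z^\sharp|=|z|\cos\alpha$. By rotation invariance, $dz$ times the azimuthal measure is carried to $2\pi\cos^{-3}\!\alpha\,dz^\sharp$. Also $\Phi_n\le\Phi_3\le C(1+|z|/\jb\xi)^{-6}$.

Where $|z^\sharp|\le\jb\xi/2$ we have $\jb{\xi^\sharp}\ge\jb\xi/2$, so this region contributes at most $C\jb\xi^{\gamma-3}$. Elsewhere $\Phi_n\le C\cos^6\alpha$, and the contribution is at most
\[
C\cos^{3-\gamma}\!\alpha\int|\xi^\sharp-\xi|^\gamma\jb{\xi^\sharp}^{-6}d\xi^\sharp\le C\jb\xi^\gamma .
\]
Integration against $b\sin\vartheta\,d\vartheta$ proves the bound. For fixed $\alpha$ and $\xi^\sharp$ we have $|\xi_*|\ge|\xi-\xi^\sharp|\tan\alpha-|\xi^\sharp|$. Hence $\Phi_n\le(1+\frac{n|\xi_*|^2}{n+|\xi|^2})^{-1}\to0$ as $\min(n,|\xi|)\to\infty$, and dominated convergence gives the limit.
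\end{proof}

\begin{lemma}\label{LQ}
For $l\ge3$, $\ |Q^\pm(f,g)|_{l-\gamma/2}\le C_l(|f|_l|g|_{l+\gamma/2}+|f|_{l+\gamma/2}|g|_l)$.
\end{lemma}

\begin{proof}
Since $|\xi|^2\le|\xi'|^2+|\xi_*'|^2$, we may assume $\beta=0$. The bound for $Q^-$ is immediate. Conservation of energy gives
\[
\jb\xi^{2l}\jb{\xi'}^{-2l}\jb{\xi'_*}^{-2l}\le2^l(\jb{\xi'}^{-6}+\jb{\xi'_*}^{-6})\Phi_3 .
\]
So by the Cauchy--Schwarz inequality and the change of variables $(\xi',\xi_*')\mapsto(\xi,\xi_*)$,
\[
\iiint B|f'g'_*h|\jb\xi^{2l}\le C\Big(\iiint Bf^2g_*^2\jb\xi^{2l}\jb{\xi_*}^{2l}\Big)^{1/2}\Big(\int h^2\jb\xi^{2l}J_3\Big)^{1/2}.
\]
The term $f'_*g'$ is treated in the same way. Lemma \ref{LJ} and duality finish the proof.
\end{proof}

In the next lemma and in Section 3.3, $c_*$ and $C_*$ denote constants that depend only on $B$ and $\mathsf K$.

\begin{lemma}\label{Lw}
For each $\epsilon_*>0$ there is $k_0$ such that for each $k\ge k_0$ there is a smooth weight $w(X,\xi)$, $X\in\mathsf K$, with the following properties. Put $|g|_w^2=\int\jb\xi^\gamma g^2w\,d\xi$.
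\begin{itemize}
\item[(i)] $w\simeq\jb\xi^{2k}e^{2\beta|\xi|^2}$, $\ |\partial_Xw|\le C\jb\xi^{-1}w$, and $w\ge c_*\jb\xi^{12}$.
\item[(ii)] $-\int w\,g\,L_Mg\,d\xi\ge c_*|g|_w^2$ for all microscopic $g$.
\item[(iii)] If $P(\xi)$ is a polynomial of degree at most $3$ with coefficients bounded by $1$, then
\[
\Big|\int(Mw-\theta^2)Pg\,d\xi\Big|+\Big|\int(Mw-\theta^2)PL_Mg\,d\xi\Big|\le\epsilon_*|g|_w .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $M=e^{-|\xi|^2}$, $\sw_n=(1+|\xi|^2/n)^n$ and $\sw_\infty=1/M$. We claim that (ii) holds for $\sw_n$, uniformly for large $n$. Write $L_M=-\nu+K$ with $\nu\simeq\jb\xi^\gamma$, and put $K_n=\sw_n^{1/2}K\sw_n^{-1/2}$. We first show that in $L^2_\xi$
\begin{equation}\label{Kn}
|(K_nh-K_\infty h,h)|\le o(1)\,(\nu h,h)\qquad\text{as }n\to\infty .
\end{equation}
The loss part of $K_n$ has kernel $-C|\xi-\xi_*|^\gamma M(\xi)\sw_n(\xi)^{1/2}\sw_n(\xi_*)^{-1/2}$. It converges in Hilbert--Schmidt norm by dominated convergence. One gain term is $\iiint B\,\mathsf k_nhh'$ with $\mathsf k_n=M'_*(\sw_n/\sw_n')^{1/2}$. The other has $\xi'$ and $\xi'_*$ exchanged and is treated identically. We have
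\[
\sw_n(\xi')\sw_n(\xi'_*)\ge\Big(1+\frac{|\xi|^2+|\xi_*|^2}n\Big)^n=\frac{\sw_n(\xi)}{\Phi_n}
\]
and $M\sw_n\le1$. Hence $\mathsf k_n^2\le M'_*\Phi_n$, and also $\mathsf k_\infty^2=M'_*M_*\le M'_*\Phi_n$. By the Cauchy--Schwarz inequality,
\begin{gather*}
\Big|\iiint B(\mathsf k_n-\mathsf k_\infty)hh'\Big|^2\le\iiint B\,(M'_*)^{1/2}h'^2\cdot\int h^2I_n\le C(\nu h,h)\int h^2I_n,\\
I_n(\xi)=\iint B\,(\mathsf k_n-\mathsf k_\infty)^2(M'_*)^{-1/2}d\Omega\,d\xi_*\le CJ_n(\xi).
\end{gather*}
On bounded sets of $\xi$, $I_n\to0$ uniformly, since the integrand is at most $B\Phi_3$ and $\mathsf k_n\to\mathsf k_\infty$ locally uniformly. With Lemma \ref{LJ} this gives $\sup\jb\xi^{-\gamma}I_n\to0$, and \eqref{Kn} follows.

Grad's coercivity theorem \cite{Grad} states that
\[
(\nu h-K_\infty h,h)\ge c(\nu h,h)-C\Big|\int h\,\sw_\infty^{-1/2}(1,\xi,|\xi|^2)\,d\xi\Big|^2 .
\]
It applies to our $b$ because the left side decreases when $b$ is replaced by $\min(b,\cos\vartheta)$. If $h=\sw_n^{1/2}g$ with $g$ microscopic, we may replace $\sw_\infty^{-1/2}$ by $\sw_\infty^{-1/2}-\sw_n^{-1/2}$ in the last integral, which is therefore $o(1)\|h\|_{L^2_\xi}$. This proves the claim.

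\emph{Step 2.} For a general $M$ put $\hat\xi=(\xi-u)/\sqrt{2R\theta}$. By translation and dilation, (ii) holds for every positive multiple of $\sw_n(\hat\xi)$ with $n$ large. Take
\[
w=w_1+\lambda w_2,\qquad w_1=\frac{\theta^2\sw_n(\hat\xi)}{M|_{\xi=u}},\qquad
w_2=\begin{cases}\theta^k\sw_k(\hat\xi),&\beta=0,\\ \jb\xi^{2k}e^{2\beta|\xi|^2},&\beta>0,\end{cases}
\]
with $k\ge k_0=n+1$. Since $\theta^k\sw_k(\hat\xi)=(\theta+\frac{|\xi-u|^2}{2Rk})^k$, (i) holds. If $\beta=0$, so does (ii).

If $\beta>0$, the gain kernel for the weight $w_2$ satisfies $(M'_*)^2w_2/w_2'\le Ce^{-c|\xi'_*|^2}e^{-2\beta|\xi_*|^2}$, because $2R\beta\theta<1$. Moreover $e^{-2\beta|\xi_*|^2}\le\Phi_{\beta|\xi|^2}$ for large $|\xi|$. The Cauchy--Schwarz argument of Step 1 and Lemma \ref{LJ} then give
\[
-\int w_2\,g\,L_Mg\ge\frac12\int\nu w_2g^2-C\int g^2 .
\]
So (ii) holds when $\lambda$ is small.

Finally, $Mw_1-\theta^2$ is bounded and tends to zero locally uniformly as $n\to\infty$, so $\|\jb\xi^{-2}(Mw_1-\theta^2)\|_{L^2_\xi}\to0$. By (i) and Lemma \ref{LQ} with $\beta=0$,
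\begin{equation}\label{mom}
\|\jb\xi^6g\|_{L^2_\xi}+\|\jb\xi^5L_Mg\|_{L^2_\xi}\le C_*|g|_w .
\end{equation}
The term $\lambda w_2$ contributes at most $C\lambda|g|_{k+\gamma/2}\le C\lambda^{1/2}|g|_w$ to (iii). So (iii) holds if we choose first $n$ large and then $\lambda$ small.
\end{proof}

The microscopic subspace does not depend on $X$. By Lemmas \ref{LQ} and \ref{Lw} and the Lax--Milgram theorem, $L_M$ is an isomorphism from the microscopic functions in $L^2_{l+\gamma/2}$ onto those in $L^2_{l-\gamma/2}$ for all large $l$. It depends smoothly on $X$, and so does its inverse. This justifies the use of $L_M^{-1}$ in Section 2.

\subsection{Lower order estimate}

The entropy estimate produces the term $\cL$ with a constant that is not small. The next lemma will control its non-acoustic part.

\begin{lemma}\label{LH}
Let $\mathsf a(\tau,y)$ lie between two positive constants, and let
\[
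h_\tau=\big((\mathsf ah+j_1)_y+j_2\big)_y+j_3 .
\]
There is a functional $0\le\cH[h]\le2\|h\|^2$ such that
\[
\cH[h]'+c\int\frac{h^2}{\tau+y^2}dy\le C\Big(\int\frac{j_1^2}{\tau+y^2}dy+\|j_2\|^2+\tau^{-1/4}\|h\|\,\|j_3\|_{L^1}\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi=(K\tau+y^2)^{-1}$ with $K\ge1$. Let $H$ be the primitive of $h$ with $\int\chi H\,dy=0$, and put $\cH=\frac12\int\chi H^2dy$. By Hardy's inequality, $2\cH\le\int y^{-2}(H-H|_{y=0})^2dy\le4\|h\|^2$. From $|H-H|_{y=0}|\le|y|^{1/2}\|h\|$ we also get $\int\chi|H|\,dy\le C\tau^{-1/4}\|h\|$.

Up to a function of $\tau$ alone, which does not contribute, $H_\tau=(\mathsf ah+j_1)_y+j_2+\int_0^yj_3$. Therefore
\[
\cH'=-\frac K2\int\chi^2H^2-\int(\mathsf ah+j_1)(\chi h+\chi_yH)+\int\chi H\Big(j_2+\int_0^yj_3\Big).
\]
Since $|\chi_y|\le2\chi^{3/2}$, Young's inequality gives the result once $K$ is large in terms of $\sup\mathsf a$.
\end{proof}

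For the acoustic part we use $\sg=\exp(K\arctan\eta)$. Since $|\theta^0_y|\le C\tau^{-1/2}\jb\eta^{-2}$, we can fix $K$ so large that
\begin{equation}\label{g}
\sg\simeq1,\qquad \sg_y\simeq(\sg/\theta^0)_y\simeq\frac{\tau^{1/2}}{\tau+y^2},\qquad|\sg_\tau|\le\frac{C\tau^{-1/2}}{(\tau+y^2)^{1/2}} .
\end{equation}

\begin{lemma}\label{Llow}
The functional $\cM=-\int\sg\,\tp\,\psi_1dy$ satisfies
\begin{equation}\label{Mor}
\cM'+c\tau^{1/2}\cL_a\le C\big(\cD_0+\cE_0^{3/4}\cD_0^{3/4}+\tau^{-3/2}\cE_0+\tau^{-5/2}\big).
\end{equation}
There is a functional $E_f$ with $c\|\tX\|^2-C\|\tX_y\|^2\le E_f\le C\|\tX\|_{H^1}^2$ and
\begin{equation}\label{low}
E_f'+c(\|\tX_y\|^2+\cL)\le C\big(\cN+(\tau^{-1/3}+\cE_0^{1/2})\cD_0+\tau^{-9/8}\cE_0+\tau^{-7/4}\cE_0^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the acoustic variables.} Differentiate $\cM$ using \eqref{eX}. The terms with $\cC\tG_y$ are $O(\cD_0)$ after one integration by parts. Those with $r$ are $O(\cL+\tau^{-5/2})$. Replacing $\frac{5p}{3v}$ by $\frac{10}{9\theta^0}$ costs
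\[
C\int(|\tX|+\tau^{-1}\omega)|\tX||\tX_y|\,dy\le C(\cE_0^{3/4}\cD_0^{3/4}+\cD_0).
\]
What remains of $\cM'$ is $-\int\big(\frac12\sg_y\tp^2+\frac59(\sg/\theta^0)_y\psi_1^2+\sg_\tau\tp\psi_1\big)dy$. Now \eqref{g} gives \eqref{Mor}.

\emph{Step 2: the entropy.} The relative entropy $\mathfrak e=\frac12|\psi|^2+\zeta+\bar p\tilde v-\bar\theta\tilde s$ is comparable to $|\tX|^2$. From $d\theta=\theta\,ds-p\,dv$ and $\tilde v_\tau=\psi_{1y}$,
\[
\mathfrak e_\tau=\psi\cdot\psi_\tau+\zeta\tilde s_\tau-\tp\psi_{1y}+\big[\zeta\bar s_\tau-\bar\theta_\tau\tilde s-\tp\bar v_\tau+\bar p_\tau\tilde v\big].
\]
The part of the bracket that is linear in $\tX$ vanishes, because $d\theta\wedge ds=dp\wedge dv$. So the bracket is $O(\tau^{-1}\omega|\tX|^2)$. By \eqref{eX},
\[
\Big(\int\mathfrak e\Big)'=\int\Big(\psi_y\cdot\tilde\sigma+\Big(\frac\zeta\theta\Big)_y\tilde q-\Big(\frac{u\zeta}\theta\Big)_y\cdot\tilde\sigma\Big)dy+O(\cL+\tau^{-5/2}).
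\]
By \eqref{flux} and \eqref{sob}, this is at most $-c\|(\psi_y,\zeta_y)\|^2+C(\cL+\cN)$. Equation \eqref{eX} also gives
\[
\Big(\int\psi_1\tp_y\Big)'=\int(\psi_{1\tau}\tp_y-\psi_{1y}\tp_\tau)\le-\frac12\|\tp_y\|^2+C(\|\psi_{1y}\|^2+\cN).
\]
We have $\|\tX_y\|^2\le C(\|(\tp,\psi,\zeta)_y\|^2+\cL)$. So for small $c_1>0$, the functional $F_1=\int(\mathfrak e+c_1\psi_1\tp_y)$ satisfies
\begin{equation}\label{F1}
F_1'+c\|\tX_y\|^2\le C(\cL+\cN).
\end{equation}

\emph{Step 3: the other variables.} Let $\ell(p)=(R/p)^{2/5}$, so that $\exp(3s/5)=\ell(p)\theta$. This potential temperature is also used in \cite{LL}. Put $h=\ell(p)\theta-\ell(\bar p)\bar\theta$. Then
\[
|\tX|^2\simeq\tp^2+|\psi|^2+h^2,\qquad |\zeta-h|\le C(|\tp|+\varpi^{1/2}|\tX|).
\]
By \eqref{XG}, $(\ell(p)\theta)_\tau=-\frac35\ell(p)(q[G]_y-u\cdot\sigma[G]_y)$. The same holds for the profile up to $\cO_4$, with $q[\bar G]_y=\cO_2$ and $\sigma[\bar G]_y=\cO_3$. Hence, by \eqref{flux},
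\begin{gather*}
h_\tau=-\frac35\big(\ell(p)(\tilde q-u\cdot\tilde\sigma)\big)_y+j_3=\big((a\zeta)_y+\cO_1\tp+\fn\big)_y+j_3,\\
|j_3|\le C\big((|p_y|+|u_y|)|\tG|_k+\tau^{-1}\omega|\tp|+\tau^{-3/2}\omega|\tX|+\tau^{-2}\omega\big).
\end{gather*}
Since $\bar p_y$ and $\bar u_y$ are $\cO_2$, we get $\|j_3\|_{L^1}\le C(\cD_0+\tau^{-1/4}\cL_a^{1/2}+\tau^{-3/2})$. Apply Lemma \ref{LH} with $j_1=a(\zeta-h)$, and use $\tau^{-1/2}\cE_0^{1/2}\cL_a^{1/2}\le\tau^{1/8}\cL_a+\tau^{-9/8}\cE_0$. This gives
\[
\cH[h]'+c\int\frac{h^2}{\tau+y^2}\le C\Xi,\qquad \Xi=\tau^{1/8}\cL_a+\cN+\cE_0^{1/2}\cD_0+\tau^{-9/8}\cE_0+\tau^{-7/4}\cE_0^{1/2}.
\]

For $i=2,3$ we have $\psi_{i\tau}=(d\psi_{iy}+\fn)_y+\cO_4$. Multiplying by $\psi_i$ gives $(\|\psi_i\|^2)'+c\|\psi_{iy}\|^2\le C\Xi$. Lemma \ref{LH} with $\mathsf a=1$, $j_1=0$ and $j_2=(d-1)\psi_{iy}+\fn$ gives
\[
\cH[\psi_i]'+c\int\frac{\psi_i^2}{\tau+y^2}\le C(\|\psi_{iy}\|^2+\Xi).
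\]
So for large $C_1$, the functional $F_2=\cH[h]+\sum_{i=2,3}(\cH[\psi_i]+C_1\|\psi_i\|^2)$ satisfies $F_2'+c\cL\le C\Xi$.

\emph{Step 4.} Put $E_f=F_1+C_2F_2+\tau^{-1/3}\cM$, with $C_2$ so large that the term $\cL$ in \eqref{F1} is absorbed. By \eqref{Mor}, the last summand supplies the dissipation $c\tau^{1/6}\cL_a$. This absorbs $C\tau^{1/8}\cL_a$ when $\ve$ is small. Finally $\tau^{-1/3}\cE_0^{3/4}\cD_0^{3/4}\le\tau^{-4/3}\cE_0+\cE_0^{2/3}\cD_0$, and \eqref{low} follows.
\end{proof}

\subsection{Derivative estimate}

\begin{lemma}\label{Lder}
If $k$ is large, there is $E_1\simeq\cE_1$ satisfying \eqref{A1}. There is also $E_*\simeq\cE_1+\|\Theta\|^2$ such that
\begin{equation}\label{Es}
E_*'+c\cN\le C(\varpi\cD_0+\tau^{-5/2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=v^{-1}\partial_y$ be the Eulerian derivative. Since $v_\tau=u_{1y}$, it commutes with $\cT$, and $(\iint vF\,d\xi dy)'=\iint v\,\cT F\,d\xi dy$. The energy identities below are justified by mollifying in the Eulerian variable, in which $\cT$ is the free transport operator. Put
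\[
Y_j=D^j\tX,\qquad g_j=D^j\tG,\qquad \cR=\varpi\cD_0+\tau^{-7/2},\qquad {\rm Err}=\cR+(\cR\cD_1)^{1/2}.
\]
Then $\sum_{j=1,2}\|(Y_j,g_j)\|^2\simeq\cE_1$ and $\|Y_2\|^2+\|g_1\|_+^2+\|g_2\|_+^2+\cR\simeq\cD_1+\cR$. For $j=1,2$, equations \eqref{eX}--\eqref{Th} give
\begin{equation}\label{Dj}
\partial_\tau Y_j+\cA\partial_yY_j+\cC\partial_yg_j=\fr,\qquad
\cT g_j-M_X\cC\partial_yg_j+\cK\partial_yY_j=L_Mg_j+\fr .
\end{equation}
Here $\fr$ denotes terms with $\|\fr\|^2\le C\cR$ in the first equation and $\|\fr\|_-^2\le C\cR$ in the second. Indeed, the derivatives of the profile errors are $O(\tau^{-2}\omega)$. By Lemma \ref{LQ} and \eqref{sob}, every other term is bounded by $C\varpi^{1/2}$ times a function whose squared norm is at most $C\cD_0$, with one exception. The exception is $(|\tX_{yy}|+|\tG_{yy}|_k)|\tG|_{k+\gamma/2}$, whose squared norm is at most $C\cE_1\cD_0\le C\cR$.

Let $w$ be the weight of Lemma \ref{Lw}, and put $\cG=\int(|g_1|_w^2+|g_2|_w^2)dy$. By part (i) of that lemma, $|\cT w|\le C\varpi^{1/2}w$.

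\emph{Step 1: second derivatives.} By \eqref{proj} and \eqref{Dj}, $f_2=M_XY_2+g_2$ satisfies $\cT f_2=L_Mg_2+\fr$. The function $M_XY_2/M$ is a collision invariant, so
\[
\int wM_XY_2\,L_Mg_2\,d\xi=\int(Mw-\theta^2)\frac{M_XY_2}ML_Mg_2\,d\xi .
\]
Hence Lemma \ref{Lw} gives
\[
\frac12\Big(\iint vwf_2^2\Big)'+c_*\int|g_2|_w^2dy\le C_*\epsilon_*(\cG+\|Y_2\|^2)+C\,{\rm Err}.
\]

\emph{Step 2: first derivatives.} Multiply the equation for $g_1$ by $vwg_1$. In the terms containing $\cC$ and $\cK$, replace $w$ by $\theta^2/M$ using Lemma \ref{Lw}(iii). The term containing $\cC$ then vanishes, because $g_1$ is microscopic. Thus
\[
\frac12\Big(\iint vwg_1^2\Big)'+c_*\int|g_1|_w^2dy\le-\Pi+C_*\epsilon_*(\cG+\|Y_2\|^2)+C\,{\rm Err},
\]
where $\Pi=\iint\theta^2M^{-1}\xi_1g_1M_X\partial_yY_1\,d\xi dy$.

For the fluid part we use the matrix
\[
S=\frac{\theta^2}v\int\frac{M_X\otimes M_X}Md\xi=R^{-2}\,{\rm diag}\Big(\frac35,\frac pv,\frac pv,\frac pv,\frac9{10}p^2\Big).
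\]
The factor $\theta^2/v$ is chosen so that $S\tX_y\cdot(\cA\tX_y)_y=R^{-2}(\frac pv\tp_y\psi_{1y})_y$ is an exact derivative. So \eqref{eX} gives
\[
\frac12\Big(\int S\tX_y\cdot\tX_y\Big)'=\int\Big(\frac12S_\tau\tX_y\cdot\tX_y+S\tX_y\cdot r_y+(S\tX_y)_y\cdot\cC\tG_y\Big)dy .
\]
We have $|S_\tau|\le C(\tau^{-1}+|\tX_y|+|\tG_y|_k)$ and $\|r_y\|\le C(\tau^{-1}\cD_0^{1/2}+\tau^{-9/4})$. Also $\int|\tX_y|^3\le C\|\tX\|_{L^\infty}\|\tX_y\|\|\tX_{yy}\|$. Hence the first two terms are $O({\rm Err})$. By \eqref{proj} the third is $\Pi+O({\rm Err})$. Therefore
\[
F_3=\frac12\int S\tX_y\cdot\tX_y\,dy+\frac12\iint vw(g_1^2+f_2^2)\,d\xi dy\simeq\cE_1
\]
satisfies
\begin{equation}\label{F3}
F_3'+c_*\cG\le C_*\epsilon_*(\cG+\|Y_2\|^2)+C\,{\rm Err}.
\end{equation}

\emph{Step 3: dissipation of $Y_2$.} We use compensating functionals of Kawashima type,
\[
F_4=\iint M^{-1}g_1\cK\partial_yY_1\,d\xi dy,\qquad F_5=\int Y_1^{u_1}\partial_yY_1^p\,dy .
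\]
The function $\cK Y/M$ is a cubic polynomial in $\xi$. It vanishes only when the velocity and temperature variations $Y^u$ and $\theta_X\cdot Y$ vanish. Differentiate $F_4$ and $F_5$, integrate by parts in the terms containing $\partial_y\partial_\tau Y_1$, and use \eqref{Dj} and \eqref{mom}. This gives
\begin{align*}
F_4'&\le-c_*\|(Y_2^u,\theta_X\cdot Y_2)\|^2+C_*(\cG+\cG^{1/2}\|Y_2\|)+C\,{\rm Err},\\
F_5'&\le-c_*\|Y_2^p\|^2+C_*(\|Y_2^u\|^2+\cG^{1/2}\|Y_2\|)+C\,{\rm Err}.
\end{align*}
So a combination $F_6$ of $F_4$ and $F_5$ satisfies $F_6'+c_*\|Y_2\|^2\le C_*\cG+C\,{\rm Err}$ and $|F_6|\le C_*F_3$. Choose $c_2$ small in terms of $c_*$ and $C_*$, and then choose $\epsilon_*$ small. This fixes $k_0$. By \eqref{F3}, $E_1=F_3+c_2F_6\simeq\cE_1$ satisfies $E_1'+c\cD_1\le C\,{\rm Err}$, which implies \eqref{A1}.

\emph{Step 4.} By \eqref{Th} and \eqref{eX}, $\|\cT(\tG-\Theta)\|^2\le C(\cD_1+\cR)$. So \eqref{eG} gives
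\[
\|\cT\Theta-L_M\Theta\|_-^2\le C(\cD_1+\varpi\cD_0+\tau^{-5/2}).
\]
The function $\Theta$ is microscopic. By Lemma \ref{Lw}, $(\iint vw\Theta^2)'+c\|\Theta\|_+^2$ obeys the same bound. Adding a large multiple of \eqref{A1} gives \eqref{Es}.
\end{proof}

\subsection{Anti-derivative estimate}

This subsection is needed only for Theorems \ref{T2} and \ref{T3}. We first make the viscosity diagonal, in the spirit of \cite{Ka}. Put
\[
\sfh=\tfrac35\tilde e+\tfrac25\tilde v,\qquad\sfp=\tfrac25(\tilde e-\tilde v),\qquad W^\flat=(\sfh,\sfp,\psi_1,\psi_2,\psi_3).
\]
Then $\tilde e=\sfh+\sfp$, $\tilde v=\sfh-\frac32\sfp$, $\zeta=\tilde e-\bar u\cdot\psi-\frac12|\psi|^2$, and $\tp=\frac5{3\theta^0}\sfp+\cO_1\cdot\tU+O(|\tX|^2)$. By \eqref{cons} and \eqref{flux}, the fluxes of $\sfh$, $\sfp$ and $\psi_1$ are, up to $\fn+O(|\tX|^2)$,
\[
-(a\tilde e)_y+\cO_1\sfp,\qquad\frac23\psi_1-\frac23(a\tilde e)_y+\cO_1\sfp,\qquad\frac5{3\theta^0}\sfp-\frac43d\psi_{1y}+\cO_1\cdot\tU .
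\]
The functions $\tilde\sigma_y$ and $\tilde q_y$ are of type $\fn$, so \eqref{cons} also gives
\begin{equation}\label{dt}
\sfh_\tau=\fn,\qquad\sfp_\tau=-\frac23\psi_{1y}+\fn,\qquad\psi_{1\tau}=-\Big(\frac5{3\theta^0}\sfp\Big)_y+\fn .
\end{equation}
Let $\nu_s=\frac23d+\frac13a$, and define $W=(W_0,\dots,W_4)$ by
\[
W=\Big(\sfh+\big(\tfrac35a\theta^0\psi_1\big)_y,\ \ \sfp,\ \ \psi_1-\big(a\tilde e-\tfrac32\nu_s\sfp\big)_y,\ \ \psi_2,\ \ \psi_3\Big).
\]
Adding $j_y$ to a density subtracts $j_\tau$ from its flux. So \eqref{dt} yields
\begin{equation}\label{eW}
W_\tau+\big(\sL W+\fn+O(|\tX|^2)\big)_y=\mathsf r,\qquad\mathsf r=\cO_4,
\end{equation}
where $\sL$ is a linear operator of the form
\[
\sL W=\begin{pmatrix}-(aW_0)_y+\cO_1W_1\\ \frac23W_2-\nu_sW_{1y}+\cO_1\cdot W\\ \frac5{3\theta^0}W_1-\nu_sW_{2y}+\cO_1\cdot W\\ -dW_{3y}\\ -dW_{4y}\end{pmatrix}.
\]
We also note that
\begin{equation}\label{WD}
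\|W_y\|^2+\|W-W^\flat\|^2\le C\cD_0 .
\end{equation}

\begin{lemma}\label{Llin}
There is $\iota\in[0,\frac14)$, depending only on $B$ and $\theta_\pm$, such that for small $\ve$ every solution $V\in C_\tau H^2\cap C^1_\tau L^2$ of $V_\tau+\sL V_y=\cF$ satisfies
\[
\|V(\tau)\|\le C\Big(\frac\tau{\tau_0}\Big)^\iota\|V(\tau_0)\|+C\int_{\tau_0}^\tau\Big(\frac\tau s\Big)^\iota\|\cF(s)\|\,ds .
\]
One can take $\iota=0$ if $V_3=V_4=0$, and in cases (b) and (c) of Theorem \ref{T2}.
\end{lemma}

\begin{proof}
\emph{Step 1: a weight for $V_3,V_4$.} Let $\hat d=d(\hat\theta)$. We construct $\varrho(\eta)\simeq1$, bounded in $C^2$, such that $\mathsf q=(\hat d\varrho)''-\frac\eta2\varrho'$ satisfies
\begin{equation}\label{rho}
\int\mathsf q\Psi^2d\eta\le2\iota\int\varrho\Psi^2d\eta+\int\hat d\varrho\,\Psi'^2d\eta\qquad\text{for all }\Psi\in H^1 .
\end{equation}
In general, put $P=\int_0^\eta\frac{z\,dz}{2\hat d}$ and
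\[
\hat d\varrho=e^{P}\int_\eta^\infty\frac{z-\eta_0}2e^{-P(z)}dz,
\]
where $\eta_0$ makes the integral over $\R$ vanish. Then $\varrho>0$, and $(\hat d\varrho)'=\frac\eta2(\varrho-1)+\frac{\eta_0}2$. Integration by parts gives $\varrho=1-\eta_0/\eta+O(|\eta|^{-3})$ at infinity. Hence $\varrho\simeq1$, $\varrho$ is bounded in $C^2$, and $\mathsf q=\frac12(\varrho-1)$. So \eqref{rho} holds with $\iota=\frac14(1-1/\sup\varrho)$. If $\gamma=0$, then $\hat d$ is constant, $\varrho=1$ and $\iota=0$.

If $\delta=|\theta_+-\theta_-|$ is small, take instead $\varrho=1-\delta e^{-\eta^2}$. Then $\int\mathsf q=-\frac12\sqrt\pi\delta$ and $\int\jb\eta|\mathsf q|\le C\delta$. Using $|\Psi(\eta)-\Psi(0)|\le|\eta|^{1/2}\|\Psi'\|_{L^2}$, we get
\[
\int\mathsf q\Psi^2\le-c\delta\Psi(0)^2+C\delta\big(|\Psi(0)|\,\|\Psi'\|_{L^2}+\|\Psi'\|_{L^2}^2\big)\le C\delta\|\Psi'\|_{L^2}^2 .
\]
So \eqref{rho} holds with $\iota=0$.

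For $i=3,4$,
\[
\Big(\int\varrho V_i^2\Big)'=\int\big(\varrho_\tau+(d\varrho)_{yy}\big)V_i^2-2\int d\varrho V_{iy}^2+2\int\varrho V_i\cF_i .
\]
By \eqref{conv}, $\varrho_\tau+(d\varrho)_{yy}=\tau^{-1}\mathsf q+O(\tau_0^{1/8}\tau^{-9/8})$. For $t$ larger than a fixed constant we have $2d\ge\frac32\hat d$, and we apply \eqref{rho}. For smaller $t$ the term $\tau^{-1}\mathsf q$ is itself $O(\tau_0^{1/8}\tau^{-9/8})$. In both cases
\begin{equation}\label{Vi}
\Big(\int\varrho V_i^2\Big)'+c\|V_{iy}\|^2\le\frac{2\iota}\tau\int\varrho V_i^2+C\tau_0^{1/8}\tau^{-9/8}\|V\|^2+C\|V\|\|\cF\| .
\end{equation}

\emph{Step 2: the other components.} Put $\cL_V=\int\frac{V_1^2+V_2^2}{\tau+y^2}dy$ and
\[
\Xi_V=\cL_V+\cL_V^{1/2}\big(\|V_y\|+\tau^{-1/2}\|V\|\big)+\|V\|\|\cF\| .
\]
Multiply the first three equations by $V_0$, $\frac32V_1$ and $\frac35\theta^0V_2$. The hyperbolic terms add up to $(V_1V_2)_y$. After we integrate $\cO_1V_0V_{1y}$ by parts, every error term that does not involve $\cF$ contains an undifferentiated factor $V_1$ or $V_2$. Hence
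\[
\Big(\int V_0^2+\frac32V_1^2+\frac35\theta^0V_2^2\Big)'+c\sum_{i\le2}\|V_{iy}\|^2\le C\Xi_V .
\]
By \eqref{g}, as in the proof of \eqref{Mor},
\[
-\Big(\int\sg V_1V_2\Big)'+c\tau^{1/2}\cL_V\le C(\|V_y\|^2+\Xi_V).
\]
Add \eqref{Vi}, the first of these inequalities, and a small multiple of the second. For small $\ve$, the terms $\|V_y\|^2$ and $\tau^{1/2}\cL_V$ absorb $\Xi_V$ up to $C\tau^{-3/2}\|V\|^2+C\|V\|\|\cF\|$. The resulting functional $E_V\simeq\|V\|^2$ is at least $\int\varrho(V_3^2+V_4^2)$, and so
\[
E_V'\le\Big(\frac{2\iota}\tau+C\tau_0^{1/8}\tau^{-9/8}\Big)E_V+CE_V^{1/2}\|\cF\| .
\]
Gronwall's inequality finishes the proof.
\end{proof}

\section{The Proof of Main Result}

\noindent\textbf{Proof of Theorem \ref{Tap}.} Lemma \ref{Lder} gives \eqref{A1}. By \eqref{Th},
\[
\cE_0\simeq\|\tX\|^2+E_*,\qquad\cD_0\le C(\|\tX_y\|^2+\cL+\cN).
\]
Put $E_0=E_f+C_3E_*$ with $C_3$ large. Then $E_0\simeq\cE_0$, and \eqref{Es} absorbs the term $\cN$ in \eqref{low}. The remaining term $C(\varpi+\tau^{-1/3}+\cE_0^{1/2})\cD_0$ is absorbed when $\lambda_0$ and $\ve$ are small. This proves \eqref{A0}. $\hfill\Box$

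\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.} \emph{Local theory.} Suppose that \eqref{apr} holds at some time. Pass to the Eulerian coordinate $z$, and let $M^\flat(z,\xi)$ be $\bar M$ frozen at that time. Then $g=f-M^\flat$ has to solve
\[
g_\tau+\xi_1g_z-L_{M^\flat}g=Q(g,g)-\xi_1M^\flat_z .
\]
Its datum and the last term are $O(\lambda_0+\ve^{1/2})$ in $H^2_z(L^2_k)$. Splitting off $P_1g$ and using Lemmas \ref{LQ} and \ref{Lw}, we get for all $g$
\begin{equation}\label{Gar}
\int w\,g\,L_{M^\flat}g\,d\xi\le-c|g|_{k+\gamma/2}^2+C|g|_k^2 .
\end{equation}
So on a unit time interval the linear problem is well posed in $C_\tau H^2_z(L^2_k)\cap L^2_\tau H^2_z(L^2_{k+\gamma/2})$, for sources in $L^2_\tau H^2_z(L^2_{k-\gamma/2})$. By Lemma \ref{LQ}, $Q$ is a bounded bilinear map from the first space to the second. The contraction principle gives a small solution, and the same estimates give uniqueness. The density stays close to that of $M^\flat$, so the change to Lagrangian coordinates preserves this regularity.

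Put $\nu[h]=\iint Bh_*\,d\Omega\,d\xi_*$. The negative part $f_-\le|g|$ satisfies
\[
(\partial_\tau+\xi_1\partial_z)f_-\le L_{M^\flat}f_-+M^\flat\nu[f_-]+2Q^+(|g|,f_-)+\nu[|g|]f_- .
\]
Multiply by $wf_-$. By \eqref{Gar}, Lemma \ref{LQ} and Gronwall's inequality, $f_-$ remains zero if it is zero initially.

\emph{Global bounds.} Put $\cI=(N_0+\ve^2)^2/\ve\ge\ve^3$. By scaling and \eqref{equiv},
\begin{equation}\label{init}
\cE_0(\tau_0)\le C\cI,\qquad\cE_1(\tau_0)\le C\ve^2\cI .
\end{equation}
As long as \eqref{apr} holds, \eqref{A0} and $\tau_0^{-3/2}=\ve^3$ give
\begin{equation}\label{glob}
\sup\cE_0+\int\cD_0\,d\tau\le C\cI .
\end{equation}
For small $c_0$ and $\ve_0$ the right side is below $\lambda_0^2/2$. So the solution is global and \eqref{glob} holds on $[\tau_0,\infty)$.

Integrating \eqref{A1} over any finite interval gives $\sup\cE_1\le C\ve^2\cI+C\cI^{3/2}(\sup\cE_1)^{1/2}$. Hence $\cE_1\le C(\ve^2\cI+\cI^3)$. Now \eqref{r1} follows from
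\[
\|\tilde f\|_{L^2_x(L^2_k)}^2\le C\ve\cE_0,\qquad \|\tilde f\|_{L^\infty_x(L^2_k)}\le C(\cE_0\cE_1)^{1/4}.
\]
Both $E_1\le C\cD_0$ and the positive part of $E_1'$ are integrable in time, so $\cE_1\to0$ as $\tau\to\infty$.

Finally, the left side of \eqref{r2} is at most $\int\tau^{1/2}\cL_a\,d\tau$, taken over an interval of length $T\ve^{-2}$. By \eqref{Mor} and \eqref{glob}, this is at most $C(\cI+T\ve^{-2}\cI^3)$. Since $\cI\le C_A\ve$, \eqref{r2} follows. $\hfill\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.} Put $\alpha=N_1/\ve+\ve$ and $m_\infty=|\fm|/\ve\le C\alpha$, and let
\[
\sB_0=m_\infty\tau^{1/4}+\alpha\tau_0^{1/4}(\tau/\tau_0)^\iota,\qquad\sB=\sB_0+\tau^{1/4}(\tau_0+\sqrt\tau)^{-1/2}.
\]
The function $\sB$ is nondecreasing, $\tau_0^{-1/4}\le\sB\le C\alpha\tau^{1/4}$, and $\tau^{-3/4}\sB\simeq\Lambda(t)$. By \eqref{equiv} and scaling, \eqref{r3} follows from
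\begin{equation}\label{goal}
\tau\cE_0+\tau^2\cE_1\le C\sB^2 .
\end{equation}

\emph{Step 1: the radiated waves.} Let $\bm(\tau)$ be the image of $\ve^{-1}\fm-\int(\bar U-U^0)dy$ under the linear map $\tU\mapsto W^\flat$. We have $\bar U-U^0=\cO_2$ and $\int U^0_\tau dy=0$. Hence
\[
\bm(\tau_0)=\int W^\flat(\tau_0)\,dy,\qquad \bm'=\int\mathsf r\,dy=O(\tau^{-3/2}),\qquad|\bm|\le C(m_\infty+\tau^{-1/2}).
\]
The outgoing sound speeds and directions are $\lambda_\pm=\pm(10/(9\theta_\pm))^{1/2}$ and $r_\pm=(0,1,\frac32\lambda_\pm,0,0)$. Write $\bm=m_+r_++m_-r_-+\bm_0$, where the components $1$ and $2$ of $\bm_0$ vanish. Let $\Gamma_\pm(\tau,y)$ and $\Gamma_0(\tau,y)$ be the heat kernels with diffusivities $\nu_s(\theta_\pm)$ and $1$. Define
\begin{equation}\label{Z}
\begin{gathered}
z_\pm=m_\pm(\tau_0)\Gamma_\pm(\tau,y-\lambda_\pm(\tau-\tau_0))+\int_{\tau_0}^\tau m_\pm'(s)\,\Gamma_\pm(\tau,y-\lambda_\pm(\tau-s))\,ds,\\
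Z=z_+r_++z_-r_-+\bm_0\Gamma_0 .
\end{gathered}
\end{equation}
The first term of $z_\pm$ is the usual diffusion wave carrying the initial excess, as in \cite{HXY}. The integral is the sound emitted later by the profile.

Let $s_*=\min(\tau,\tau_0+\sqrt\tau)$. Integrating by parts on $[\tau_0,s_*]$ gives
\[
\|z_\pm\|\le C\tau^{-1/4}\Big(|m_\pm(s_*)|+\tau^{-1/2}\int_{\tau_0}^{s_*}|m_\pm|\,ds+\int_{s_*}^\tau|m_\pm'|\,ds\Big).
\]
The expression in parentheses is at most $C(m_\infty+(\tau_0+\sqrt\tau)^{-1/2})$. Therefore
\begin{equation}\label{Zb}
\|Z\|\le C\tau^{-1/2}\sB .
\end{equation}

Let $\sL_\pm$ be the operator $\sL$ with its coefficients evaluated at $y=\pm\infty$. Then $(z_\pm r_\pm)_\tau+(\sL_\pm z_\pm r_\pm)_y=m_\pm'\Gamma_\pm r_\pm$. So $\cS=\int_{-\infty}^y(\mathsf r-Z_\tau)-\sL Z$ equals
\[
\int_{-\infty}^y\Big(\mathsf r-\sum_\pm m_\pm'\Gamma_\pm r_\pm-\bm_0'\Gamma_0\Big)-\bm_0\Gamma_{0y}-\sL(\bm_0\Gamma_0)-\sum_\pm(\sL-\sL_\pm)(z_\pm r_\pm).
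\]
The first integrand is $O(\tau^{-2}\omega)$ and has integral zero, so its primitive has norm $O(\tau^{-5/4})$. The next two terms have norm $O(|\bm|\tau^{-3/4})$. The coefficients of $\sL-\sL_\pm$ are bounded by $C\omega_\pm$, where $\omega_\pm=\jb{\max(\pm\eta,0)}^{-4}$, and for $j=0,1$
\[
\|\omega_\pm\partial_y^j\Gamma_\pm(\tau,\cdot-\lambda_\pm(\tau-s))\|\le C\tau^{-1/4}\jb{(\tau-s)/\sqrt\tau}^{-4}.
\]
Altogether,
\[
\|\cS\|\le C\big(m_\infty\tau^{-3/4}+\tau^{-5/4}+\alpha\tau^{-1/4}\jb{(\tau-\tau_0)/\sqrt\tau}^{-4}\big).
\]
Since $\iota<\frac14$ and $\alpha\ge\tau_0^{-1/2}$, it follows that
\begin{equation}\label{Sb}
\int_{\tau_0}^\tau(\tau/s)^\iota\|\cS\|\,ds\le C\sB_0 .
\end{equation}

At $\tau_0$ the function $W^\flat-Z$ has integral zero and $\|y(W^\flat-Z)\|\le C\alpha\tau_0^{1/4}$. Also $W-W^\flat$ is the derivative of a function bounded by $C|\tU|$. By Hardy's inequality, $W-Z$ has a primitive $V(\tau_0)$ with $\|V(\tau_0)\|\le C\alpha\tau_0^{1/4}$. Integrating \eqref{eW} in time, we see that $W=Z+V_y$ for all $\tau$, where $V\in C_\tau H^2\cap C^1_\tau L^2$ solves
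\begin{equation}\label{eV}
V_\tau+\sL V_y=\cS+\fn+O(|\tX|^2).
\end{equation}
In case (a), uniqueness gives $\psi_2=\psi_3=0$, and so $V_3=V_4=0$.

\emph{Step 2: the bound for $V$.} By \eqref{init}, \eqref{goal} holds at $\tau_0$. Assume that on some interval $[\tau_0,\tau_1]$
\[
\tau\cE_0+\tau^2\cE_1\le K^2\sB^2,\qquad\text{where }K\ge1,\quad K^4\alpha\le1 .
\]
We prove \eqref{goal} on this interval with $C$ independent of $K$. The theorem then follows by continuity, taking $K$ large and then $c_0,\ve_0$ small.

The assumption gives $\varpi\le C/\tau$ and $\cE_0\le CK^2\alpha^2\tau^{-1/2}$. From \eqref{A0},
\begin{equation}\label{A00}
E_0'+c\cD_0\le C(\tau^{-1}\cE_0+\tau^{-5/2}).
\end{equation}
Multiplying by $\tau^{1/4}$ gives $\int\tau^{1/4}\cD_0\,d\tau\le CK^2\alpha^2\tau_0^{-1/4}$. Next multiply \eqref{Es} by $\tau^{5/4}$. Using $E_*\le C\cD_0$, $E_*(\tau_0)\le C\alpha^2\tau_0^{-1/2}$ and $K\ve\le1$, we get
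\[
\int\tau^{5/4}\cN d\tau\le C\big(\alpha^2\tau_0^{3/4}+K^2\alpha^2\tau_0^{-1/4}+\tau_0^{-1/4}\big)\le C\alpha^2\tau_0^{3/4}.
\]
By the Cauchy--Schwarz inequality, $\int\|\fn\|\,d\tau\le C\alpha\tau_0^{1/4}$.

The quadratic term in \eqref{eV} has norm at most $C\cE_0^{3/4}\cE_1^{1/4}\le CK^2\tau^{-5/4}\sB^2$. Treating the three terms of $\sB$ separately,
\[
\int_{\tau_0}^\tau(\tau/s)^\iota s^{-5/4}\sB^2ds\le C\Big(m_\infty^2\tau^{1/4}+\big(\alpha^2\tau_0^{1/4}+\tau_0^{-1/2}\big)(\tau/\tau_0)^\iota\Big)\le C\alpha^{1/2}\sB_0 .
\]
Since $K^2\alpha^{1/2}\le1$, Lemma \ref{Llin} and \eqref{Sb} give
\begin{equation}\label{Vb}
\|V\|\le C\sB_0 .
\end{equation}

\emph{Step 3: decay.} We have $\|W\|^2=\int W\cdot(Z+V_y)\le\|W\|\|Z\|+\|W_y\|\|V\|$. With \eqref{WD}, \eqref{Zb} and \eqref{Vb} this gives
\[
\cE_0\le C(\|W\|^2+\cD_0)\le C(\tau^{-1}\sB^2+\sB\cD_0^{1/2}+\cD_0).
\]
Hence \eqref{A00} implies $(\tau^2E_0)'+c\tau^2\cD_0\le C\sB^2$ for small $\ve$. Since $E_1\le C\cD_0$, \eqref{A1} implies $(\tau^3E_1)'\le C(\tau^2\cD_0+\sB^2)$. Integrating both inequalities and using that $\sB$ is nondecreasing, we obtain \eqref{goal}. $\hfill\Box$

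\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.} By \eqref{Vb} and \eqref{glob}, $W^\flat=Z+V^\flat_y$ with $\|V^\flat\|\le C\sB_0$. So for every test function $\varphi$,
\begin{equation}\label{test}
\Big|\int(W^\flat-Z)\varphi\,dy\Big|\le C\sB_0\|\varphi_y\| .
\end{equation}

(i) We may assume $\fm\neq0$. Fix $\varphi_0\in C_c^\infty$ equal to $1$ on $[-1,1]$, and take
\[
\varphi=\sum_{\lambda\in\{\lambda_-,0,\lambda_+\}}\varphi_0\Big(\frac{y-\lambda\tau}{K\sqrt\tau}\Big).
\]
By \eqref{Z} and dominated convergence, $\lim_{\tau\to\infty}|\int Z\varphi|\ge cm_\infty$ for all large $K$. The upper limit of the right side of \eqref{test} is at most $CK^{-1/2}m_\infty$. Fix $K$ large. Since $\|\varphi\|_{L^1}\le CK\sqrt\tau$, we get $\liminf\sqrt\tau\,\|\tU\|_{L^\infty}\ge cm_\infty$, which is (i).

(ii) The upper bounds follow from Theorem \ref{T2}. Only the energy component of $\bar U-U^0$ is nonzero, and it equals $\ve^2(\frac32\theta^0P^*+\frac12|u^0|^2)$. By self-similarity its integral in $y$ is $e_*\tau^{-1/2}$. Hence
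\[
m_+(\tau)=c_+\tau^{-1/2},\qquad c_+=\frac{2\lambda_-e_*}{5(\lambda_+-\lambda_-)}\ne0 .
\]
Let $\tau\ge2\tau_0$ and $\varphi=\Gamma_+(\tau,y-\lambda_+(\tau-\tau_0))$, so that $\|\varphi\|_{L^1}=1$ and $\|\varphi_y\|\le C\tau^{-3/4}$. The function $\phi(s)=\Gamma_+(2\tau,\lambda_+(s-\tau_0))$ is positive and decreasing for $s\ge\tau_0$, and
\[
\int z_+\varphi\,dy=m_+(\tau)\phi(\tau)-\int_{\tau_0}^\tau m_+(s)\phi'(s)\,ds .
\]
Both terms have the sign of $c_+$. Keeping only the part with $s\le\tau_0+\sqrt\tau$, we find
\[
\Big|\int z_+\varphi\,dy\Big|\ge c\tau^{-1/2}(\tau_0+\sqrt\tau)^{-1/2}\simeq\Lambda_*(t).
\]
The other parts of $Z$ are centered at distance at least $c\tau$ from the center of $\varphi$, so they contribute $O(e^{-c\tau})$. The right side of \eqref{test} is at most
\[
C_A\ve^{1/2}\tau^{-3/4}\le C_A\big((1+t)^{-1/2}+\ve\big)^{1/2}\Lambda_*(t).
\]
These errors are negligible for $t$ large and $\ve$ small. Neither $\tilde v=\sfh-\frac32\sfp$ nor $\psi_1$ vanishes on the direction $r_+$, and both lower bounds follow. $\hfill\Box$

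\medskip
\noindent\textbf{Proof of Corollary \ref{Cor}.} Since $\iota<\frac14$, we have $\Lambda\le C_A\ve^2(1+t)^{-1/2}$. By \eqref{goal} and the Sobolev inequality, $|\tX|\le C\Lambda$ and $|\zeta_x|\le C\ve^{-1/2}\Lambda$. The claim follows from \eqref{lim} and \eqref{prof}. $\hfill\Box$

\end{document}
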